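\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\True}{\mathrm{True}}
\newcommand{\False}{\mathrm{False}}
\newcommand{\Ess}{\mathtt{Ess}}
\newcommand{\one}{\mathbf 1}

\title{And/Or trees: Probability and complexity, uniformly in the function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PP_k(f)$ be the limit probability that a large random and/or tree on $k$ variables computes the Boolean function $f$, and let $L(f)$ be the formula complexity of $f$. The main theorem of Broutin and Mailler, which extends one of Kozik, gives $\PP_k(f)=\Theta(k^{-L(f)-1})$ when $f$ is fixed and $k\to\infty$. We prove estimates that hold for all $f$ and $k$ at once. For uniform binary trees,
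\[
\Big(\frac ck\Big)^{L(f)+1}\le \PP_k(f)\le
\min\Big\{\frac Ck\Big(\frac{C\,\Ess(f)}k\Big)^{L(f)},\ \exp\Big(-\frac{c\,L(f)}{\log^2(L(f)+2)}\Big)\Big\},
\]
where $\Ess(f)$ counts the essential variables and $c,C$ are absolute constants. Thus $-\log\PP_k(f)$ and $L(f)$ agree up to logarithmic factors. The previous general upper bound lost a factor $k^2$ in the exponent.

Similar bounds hold for a wide class of Markov branching trees, including Galton--Watson trees and Ford's alpha trees. For fixed $f$, we remove the assumptions that the local limit has one end and independent forests along it, and we find exactly which Galton--Watson trees satisfy Kozik's estimate. We also show that the limit distribution exists for every locally finite limit tree.
\end{abstract}

\section{Introduction}

An and/or tree is a rooted tree with a connective $\land$ or $\lor$ at each internal node and a literal among $x_1,\bar x_1,\dots,x_k,\bar x_k$ at each leaf. A large random and/or tree computes a random Boolean function, and a question going back to Woods~\cite{Woods} is how the probability of a function $f$ is related to its \emph{complexity} $L(f)$, the least number of leaves needed to compute it.

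For uniform binary trees, known as the Catalan model, Lefmann and Savick\'y~\cite{LS} proved that the law of this function has a limit $\PP_k$ as the tree grows. Their bounds, as improved by Chauvin, Flajolet, Gardy and Gittenberger~\cite{CFGG}, state that for $k\ge2$ and non-constant $f$,
\begin{equation}\label{eq:LS}
\exp(-C L(f)\log k)\le \PP_k(f)\le \exp(-cL(f)/k^2).
\end{equation}
Gardy and Woods~\cite{GW} obtained better bounds for particular functions, and Kozik~\cite{Kozik} found the order of magnitude for every \emph{fixed} function:
\begin{equation}\label{eq:Kozik}
\PP_k(f)=\Theta\big(k^{-L(f)-1}\big)\qquad\text{as }k\to\infty,
\end{equation}
with constants depending on $f$. Genitrini and Mailler~\cite{GM} allowed $k$ to grow with the size of the tree, still for fixed $f$.

Broutin and Mailler~\cite{BM} showed that these questions depend only on the local limit of the trees. They proved that $\PP_k$ exists if this limit has finitely many ends (see also~\cite{BDF} for Galton--Watson trees). Their main result, Theorem~5.4 in~\cite{BM}, extends~\eqref{eq:Kozik} to an infinite spine carrying i.i.d.\ forests, under moment assumptions. They also extended~\eqref{eq:LS} to Galton--Watson trees and divided its right-hand side by $\binom k{\Ess(f)}$, where $\Ess(f)$ is the number of variables on which $f$ depends.

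To our knowledge this is still the best upper bound valid for all functions. It leaves a wide gap: for the parity of $k$ variables, which has complexity of order $k^2$, it only says that $\PP_k(f)$ is less than a constant.

Our purpose is to remove the restriction to fixed functions. We prove a version of~\eqref{eq:Kozik} that is uniform in $f$, and we replace the factor $k^2$ in~\eqref{eq:LS} by $\log^2L(f)$. The upper bound in~\eqref{eq:LS} comes from estimating the probability that the tree is still large after simplification, and so it applies to all functions of large complexity taken together. We use instead the fact that the tree must compute one \emph{prescribed} function. Each part of the tree that cannot be removed comes with an input proving this, and on that input many independent subtrees must take prescribed values. The difficulty is that the input depends on the labels. We show that it can be recovered from a small fraction of them.

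\section{Framework and main results}

\subsection{Boolean trees and Boolean functions}

We follow the conventions of~\cite{BM}. Trees are rooted, plane and locally finite, and no node has exactly one child. We write $|v|$ for the height of a node $v$, and $t_v$ for the subtree of $t$ rooted at $v$. The nodes of height at most $h$ form a tree $t^h$, and $N_h(t)$ is their number. A sequence $(t_n)$ {\bf converges locally} to $t$ if, for each $h$, one has $t_n^h=t^h$ for all large $n$.

In the {\bf random labelling} of a finite tree $t$, each internal node receives a uniform connective and each leaf a uniform literal on $k$ variables, independently. We denote by $F$ the function computed at the root, and by $P_k[t]$ its law. If the tree is random, this law includes the randomness of the tree. Swapping the two connectives and negating all literals preserves the law of the labels and negates $F$. Hence
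\begin{equation}\label{eq:fair}
\PP(F(a)=1)=\tfrac12\quad\text{for all }a\in\{0,1\}^k,
\qquad\text{and}\qquad P_k[t](f)\le\tfrac12\quad\text{for all }f.
\end{equation}
The constants $\True=1$ and $\False=0$ have complexity $0$. Constant leaves can be eliminated from a formula without increasing its number of literals. We have $\Ess(f)\le L(f)\le k2^k$, and we set $0^0=1$. Logarithms are natural. Unless otherwise stated, $c$ and $C$ are positive constants depending only on the family of trees.

\subsection{Infinite trees and continuity}

Our first result removes the assumption of finitely many ends from \cite[Theorem~2.3]{BM}. The case of a limit with both leaves and infinitely many ends was left open there.

\begin{thm}\label{thm:cont}
If two finite trees satisfy $s^h=t^h$, then the total variation distance between $P_k[s]$ and $P_k[t]$ is at most $2^{k+1}/(h+4)$. Consequently $P_k[t]:=\lim_hP_k[t^h]$ exists for every tree $t$, and $P_k[T_n]\to P_k[T]$ whenever $T_n$ converges locally in distribution to $T$.
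\end{thm}

\subsection{Probability and complexity}

A {\bf Markov branching family} (see~\cite{HM}; these are the fragmentation trees of~\cite{BM}) is a family of random trees $(T_n)$, indexed by an infinite set of integers, with the following two properties. The tree $T_n$ has $n$ nodes. Given the numbers of nodes of the subtrees of its root, these subtrees are independent, and one with $j$ nodes is distributed as $T_j$. Let $r^n$ be the number of children of the root, and let $\lambda^n_1\ge\lambda^n_2\ge\cdots$ be the numbers of nodes of their subtrees. We use two assumptions.
\begin{itemize}
\item[({\tt A})] The family $(\lambda_2^n)_n$ is tight, and the family $((r^n)^2)_n$ is uniformly integrable.
\item[({\tt B}$_\beta$)] For all large $M$,
$\displaystyle\ \sup_n\EE\exp\Big(3\sum_{i\ge2}\min(\lambda_i^n/M,1)\Big)\le1+CM^{-\beta}$, where $\beta>0$.
\end{itemize}
The second implies the first. For binary trees and $\beta<1$, it just says that $\sup_n\PP(\lambda_2^n\ge M)=O(M^{-\beta})$.

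\begin{thm}\label{thm:all}
Let $(T_n)$ be a Markov branching family satisfying {\rm({\tt B}$_\beta$)}.

(a) For all $n$, all $k$ and all $k$-variable Boolean functions $f$,
\[
P_k[T_n](f)\le\exp\Big(-\frac{c\,L(f)}{\log^{1/\beta}(L(f)+2)}\Big).
\]

(b) For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that $P_k[T_n](f)\le\exp(-c_\varepsilon L(g))$ whenever $g$ is obtained from $f$ by fixing at least $\varepsilon k$ variables. In particular, $P_k[T_n](f)\le\exp(-c_\varepsilon L(f))$ if $\Ess(f)\le(1-\varepsilon)k$.
\end{thm}

The next theorem is the uniform version of the upper bound in~\eqref{eq:Kozik}.

\begin{thm}\label{thm:unif}
Let $(T_n)$ be a Markov branching family satisfying {\rm({\tt A})}. For all $k$, all $k$-variable Boolean functions $f$ and all $n\ge2L(f)$,
\[
P_k[T_n](f)\le\frac Ck\Big(\frac{C\,\Ess(f)}k\Big)^{L(f)}.
\]
\end{thm}

For a fixed function we need neither independence nor any control of the number of ends.

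\begin{thm}\label{thm:fixed}
Fix a Boolean function $f$. Let $T$ be an almost surely infinite random tree such that $\EE[N_h(T)^{L(f)+2}]=e^{o(h)}$ as $h\to\infty$. Then, as $k\to\infty$,
\[
P_k[T](f)=O(k^{-L(f)-1})\qquad\text{and}\qquad P_k[T](\True)=P_k[T](\False)=\Theta(1/k).
\]
Suppose moreover that, with positive probability, the root has one infinite subtree, while its other subtrees have $\ell$ leaves in total and can be labelled so that their disjunction is $f$. Then $P_k[T](f)=\Omega(k^{-\ell-1})$.
\end{thm}

This contains \cite[Theorem~5.4]{BM}. There, the trimmed size of each of the i.i.d.\ forests has all moments, and its law does not depend on $k$. As $k\to\infty$, a given finite forest is left untrimmed with probability tending to one. So the size of the forests has all moments, and $\EE[N_h^m]=O(h^m)$ for every $m$.

We now turn to the two main examples of~\cite{BM}. In both, $\PP_k=\lim_nP_k[T_n]$. Galton--Watson trees are conditioned on their number of nodes, and their offspring law $p_r=\PP(\xi=r)$ always satisfies $\EE\xi=1$ and $p_1=0$.

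\begin{thm}\label{thm:ex}
Consider either Galton--Watson trees with $p_2>0$ and $\EE e^{a\xi}<\infty$ for some $a>0$, with $\beta=1/2$, or Ford's alpha trees with $0<\alpha<1$, with $\beta=\alpha$. Then {\rm({\tt B}$_\beta$)} holds and, for all $k$ and all $k$-variable functions $f$,
\[
\Big(\frac ck\Big)^{L(f)+1}\le \PP_k(f)\le
\min\Big\{\frac Ck\Big(\frac{C\,\Ess(f)}k\Big)^{L(f)},\ \exp\Big(-\frac{c\,L(f)}{\log^{1/\beta}(L(f)+2)}\Big)\Big\}.
\]
Moreover, $\PP_k(x_1\land\dots\land x_\gamma)\ge \frac ck(c\gamma/k)^\gamma$ for $1\le\gamma\le k$.
\end{thm}

\begin{thm}\label{thm:iff}
For Galton--Watson trees, \eqref{eq:Kozik} holds for every fixed $f$ if and only if $p_2>0$ and $\EE\xi^3<\infty$.
\end{thm}

\subsection{Discussion and remarks}

The Catalan model is the case $p_0=p_2=1/2$ of Theorem~\ref{thm:ex}. Since $\log L(f)=O(k)$, that theorem contains~\eqref{eq:LS}. For functions of polynomial complexity it reduces the loss from $k^2$ to $\log^2k$.

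It also shows that $\PP_k(f)=k^{-(1+o(1))(L(f)+1)}$ for all functions with $k^{o(1)}$ essential variables, whatever their complexity. The conjunctions show that this range cannot be enlarged. They also show that Theorem~\ref{thm:unif} is sharp, up to the value of $C$, for every value of $\Ess(f)$.

The strongest bound one could hope for in terms of $L(f)$ alone is $\PP_k(f)\le e^{-cL(f)}$, which is attained by $x_1\land\dots\land x_k$. Theorem~\ref{thm:all}(b) proves it when a positive fraction of the variables can be fixed at the cost of a constant factor in complexity. For the remaining functions we obtain it only up to the logarithmic factor, and we do not know whether this factor can be removed.

Theorem~\ref{thm:iff} replaces the exponential moment in \cite[Theorem~2.4]{BM} by the optimal moment condition, and shows that the hypothesis $p_2>0$ must be added there. Similarly, $\alpha=1$ must be excluded from \cite[Theorem~2.5]{BM}: the root then always has a leaf child, so $F$ is constant on a half-cube and is never $x_1\oplus x_2$.

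Several ideas are borrowed. The recursion in Section~\ref{sec:cont} is that of \cite[Lemma~3.1]{BM}, applied to two trees rather than two inputs. The use of a canonical minimal witness in Lemma~\ref{lem:key} is inspired by Razborov's proof of the switching lemma~\cite{Razborov} and by the minimal fragments of Park and Pham~\cite{PP}. The random order in that lemma is inspired by Paturi, Pudl\'ak and Zane~\cite{PPZ}. Section~\ref{sec:rel} relies on random restrictions, which go back to Subbotovskaya~\cite{Sub}, and its forcing sets are a randomised form of Kozik's patterns~\cite{Kozik}. The lower bounds use the usual construction, as in~\cite{BM}.

\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{sec:cont} proves Theorem~\ref{thm:cont}. Section~\ref{sec:LS}, the core of the paper, proves Theorem~\ref{thm:all}(a). Section~\ref{sec:rel} contains the other bounds and ends with the examples.

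\section{Continuity in the local topology: proof of Theorem~\ref{thm:cont}}\label{sec:cont}

Give the nodes of height less than $h$ the same labels in $s$ and $t$, and label all other nodes independently. Fix an input $a$. For $|v|\le h$, let $q_v$ be the probability that $v$ takes the value $1$ in $s$ and $0$ in $t$. By~\eqref{eq:fair}, the pair of values $(0,1)$ also has probability $q_v$, and each of $(0,0)$ and $(1,1)$ has probability $1/2-q_v$.

We have $q_v=1/4$ if $|v|=h$, and $q_v=0$ if $v$ is a leaf of smaller height. Suppose that $|v|<h$ and that $v$ has children $v_1,\dots,v_r$ with $q_{v_i}\le x\le1/4$. For either connective,
\[
q_v=2^{-r}-\prod_{i=1}^r\big(\tfrac12-q_{v_i}\big)\le\int_{1/2-x}^{1/2}rz^{r-1}\,dz\le\int_{1/2-x}^{1/2}2z\,dz=x-x^2.
\]
By induction, $q_v\le1/(h-|v|+4)$. A union bound over $a$ shows that the two roots compute different functions with probability at most $2^{k+1}/(h+4)$. Hence $(P_k[t^h])_h$ is a Cauchy sequence for every $t$, and $t\mapsto P_k[t](f)$ is bounded and continuous. \qed

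\section{Improved Lefmann and Savick\'y bounds}\label{sec:LS}

\subsection{Pruning along a skeleton}

Fix a finite tree $t$. For a set $S$ of nodes, let $\bar S$ consist of the nodes of $S$ and all their ancestors. A set $Q$ is {\bf rooted} if $Q=\bar Q$. For such a set, let $F_Q$ be the function computed when all nodes outside $Q$ are given the value $0$. Then $L(F_Q)\le|Q|$, and $F_Q\le F_{Q'}\le F$ if $Q\subseteq Q'$.

Fix an integer $M\ge2$. A node $v$ is {\bf heavy} if $t_v$ has at least $M$ nodes, and {\bf light} otherwise. A {\bf skeleton} is a non-empty rooted set $K$ of heavy nodes, and its {\bf tips} are its nodes with no child in $K$. Let $K^+$ be the union of $K$ and of the subtrees rooted at the light children of nodes of $K$. Let $U(K)$ be the set of nodes of $K$ that are not tips and have a light child. For each such node $u$, let $u^*$ be its first light child.

We say that $K$ is {\bf irredundant for $f$} if $F_{K^+}=f$, and if giving the value $0$ to any one tip changes the function $F_{K^+}$. The next lemma is the main step. Its bound depends on neither $k$ nor $f$.

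\begin{lem}\label{lem:key}
For every function $f$ and every skeleton $K$ with $V$ tips,
\[
\PP(K\text{ is irredundant for }f)\le V^{3V}(7/8)^{|U(K)|}.
\]
\end{lem}

\begin{proof}
Let $H$ be the set of nodes of $U(K)$ labelled by $\land$. Condition on $H$, and on all labels outside the disjoint subtrees $t_{u^*}$, $u\in H$. The functions $g_u$ computed by these subtrees are independent, and each satisfies~\eqref{eq:fair}. Since $\EE(3/4)^{|H|}=(7/8)^{|U(K)|}$, it suffices to bound the conditional probability by $V^{3V}(3/4)^{|H|}$.

For an input $a$ and a set $W\subseteq K$, let $\Phi(a,W)$ be the value of the root when the nodes $u^*$, $u\in H$, are given the value $1$, and the nodes in $W$ or outside $K^+$ are given the value $0$. The map $\Phi$ is determined by the conditioning, and
\[
F_{K^+}(a)=\Phi(a,\{u\in H:g_u(a)=0\}).
\]
Moreover, $\Phi(a,W')\le\Phi(a,W)$ if every node of $W$ belongs to $W'$ or has an ancestor in $W'$.

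\smallskip
\emph{Step 1: canonical witnesses.}
A \emph{candidate} for a tip $v$ is a pair $(a,W)$ with $f(a)=1$, $W\subseteq H$ and $\Phi(a,W\cup\{v\})=0$. List the candidates for $v$ by increasing $|\bar W|$, breaking ties in a fixed way. This list does not depend on the functions $g_u$. Call a candidate \emph{valid} if $g_u(a)=0$ for all $u\in W$.

Suppose that $K$ is irredundant for $f$. Giving a tip the value $0$ can only decrease the function, so each tip $v$ has a valid candidate. Let $(a_v,W_v)$ be the first one. Let $B_v$ be the set of nodes of $H$ that are strict ancestors of some node of $W_v\cup\{v\}$. We claim that
\begin{equation}\label{eq:pass}
g_u(a_v)=1\qquad\text{for all }u\in B_v.
\end{equation}
Suppose instead that $g_u(a_v)=0$. If $u$ is an ancestor of $v$, then
\[
F_{K^+}(a_v)\le\Phi(a_v,W_v\cup\{u\})\le\Phi(a_v,W_v\cup\{v\})=0,
\]
which contradicts $f(a_v)=1$. Otherwise $u$ is a strict ancestor of a node of $W_v$. Replacing all the descendants of $u$ in $W_v$ by $u$ then gives a valid candidate with smaller $|\bar W|$, again a contradiction. This proves~\eqref{eq:pass}. In particular, $B_v$ and $W_v$ are disjoint. Note also that the sets $B_v$ cover $H$.

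\smallskip
\emph{Step 2: a good order of the tips.}
We still suppose that $K$ is irredundant for $f$. Given an order $\pi$ of the tips and a node $u\in H$, consider the first tip $v$ such that $u\in B_v\cup W_v$. Let $Z_\pi$ be the set of nodes $u$ for which this tip satisfies $u\in W_v$. We claim that $|Z_\pi|\le V\log V$ for some $\pi$.

Let $b(u)\ge1$ and $s(u)$ be the numbers of tips $v$ with $u\in B_v$ and with $u\in W_v$, respectively. If $\pi$ is uniformly random, then $u\in Z_\pi$ with probability $s(u)/(b(u)+s(u))$. If $u'\in H$ is a strict descendant of $u$, then $u'\in B_v\cup W_v$ implies $u\in B_v$, so that $b(u')+s(u')\le b(u)$. Summing over the nodes of $H$ on the path from the root to a given tip, we obtain by telescoping
\[
\sum_u\frac{s(u)}{b(u)+s(u)}\le\sum_u\log\frac{b(u)+s(u)}{b(u)}\le\log V.
\]
These $V$ paths cover $H$. The average of $|Z_\pi|$ is therefore at most $V\log V$, which proves the claim.

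\smallskip
\emph{Step 3: recovering the witnesses.}
Now fix a deterministic order $\pi$ and a deterministic set $Z\subseteq H$, and consider the following test. First reveal the functions $g_u$, $u\in Z$. Then, for each tip $v$ in the order $\pi$:
\begin{itemize}
\item select the first candidate $(a,W)$ for $v$ such that all the $g_u$, $u\in W$, have been revealed and vanish at $a$, and fail if there is none;
\item reveal every unrevealed $g_u$ such that $u\in H$ is a strict ancestor of a node of $W\cup\{v\}$, and fail if one of them vanishes at $a$.
\end{itemize}
A successful test reveals all the $g_u$, $u\in H\setminus Z$. Each of them must take the value $1$ at an input selected before it is revealed. By~\eqref{eq:fair}, the test succeeds with probability at most $2^{|Z|-|H|}$.

On the other hand, suppose that $K$ is irredundant for $f$ and that $Z_\pi=Z$. We show by induction that the test selects $(a_v,W_v)$ at each tip $v$ and does not fail. By definition of $Z_\pi$, each node of $W_v$ lies in $Z$ or in $B_{v'}$ for an earlier tip $v'$, so its function has already been revealed. Thus $(a_v,W_v)$ is available. Every available candidate is valid, so $(a_v,W_v)$ is the first available one. By~\eqref{eq:pass} the test does not fail at $v$.

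A union bound over $\pi$ and $Z$ now bounds the conditional probability by
\[
V!\sum_{|Z|\le V\log V}2^{|Z|-|H|}\le V!\,4^{V\log V}\sum_{Z\subseteq H}2^{-|Z|-|H|}\le V^{3V}(3/4)^{|H|}.\qedhere
\]
\end{proof}

\subsection{Large skeletons have few tips}

If the subtrees of a node $u$ have $\lambda_1\ge\lambda_2\ge\cdots$ nodes, set $y(u)=\sum_{i\ge2}\min(\lambda_i/M,1)$. Write $y(K)=\sum_{u\in K}y(u)$. Fix $\eta\in(0,1/12]$ and define
\[
Y(t)=\max_K\big(y(K)-\eta|K|\big),
\]
where $K$ is a skeleton or the empty set.

\begin{lem}\label{lem:count}
Let $m\ge4M$ and suppose that $Y(t)\le m/(8M)$. If $K$ is a skeleton with $|K^+|\ge m$ and $|K|=\ell$, then $\ell\ge m/M$, $K$ has at most $4\eta\ell$ tips, and $|U(K)|\ge\ell/2$. For each $\ell$ there are at most $(2/\eta)^{4\eta\ell}$ such skeletons.
\end{lem}

\begin{proof}
Write $y=y(K)$. A node $u$ has at most $1+y(u)$ heavy children, so $K$ has $V\le1+y$ tips. Since $y(u)\ge1/M$ on $K$, we have $\ell\le My$. The light subtrees of $u$, apart from its largest subtree, contain at most $My(u)$ nodes in total. The largest subtree can be light only if $u$ is a tip. Hence
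\[
m\le|K^+|\le\ell+My+MV\le M(3y+1),
\]
and $y\ge m/(4M)\ge1$. Now $y-\eta\ell\le Y(t)\le y/2$ gives $y\le2\eta\ell$. It follows that $\ell\ge m/M$ and $V\le1+y\le4\eta\ell$. A node of $K$ without light children has $y(u)\ge1$, so $|U(K)|\ge\ell-V-y\ge\ell/2$.

At most $1+y\le4\eta\ell$ heavy nodes lie outside $K$ and have their parent in $K$. Visit these nodes and those of $K$ in depth-first order, writing $1$ for a node of $K$ and $0$ otherwise. Append zeros until there are $j=\lfloor4\eta\ell\rfloor$ of them. The resulting word determines $K$, and the number of such words is $\binom{\ell+j}j\le(2e\ell/j)^j\le(2/\eta)^{4\eta\ell}$.
\end{proof}

\begin{lem}\label{lem:Y}
Under {\rm({\tt B}$_\beta$)} there is a constant $C_0$ such that, if $M\ge C_0\eta^{-1/\beta}$, then $\PP(Y(T_n)>s)\le6e^{-s}$ for all $n$ and all $s\ge0$.
\end{lem}

\begin{proof}
Let $y$ denote the weight $y(u)$ of the root of $T_n$, and choose $C_0$ so that $\EE e^{3y}\le e^{\eta/2}$ for all $n$. We prove by induction that $\EE\cosh Y(T_n)\le3$; the lemma then follows from Markov's inequality.

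If $n<M$, then $Y(T_n)=0$. Otherwise $Y(T_n)=(X-\eta)_+$, where $X=y+\sum_iY_i$ and $Y_i$ is the value of $Y$ for the $i$-th largest subtree of the root. We have
\[
\cosh X\le\cosh(Y_1)\exp\Big(y+\sum_{i\ge2}Y_i\Big).
\]
Condition on the numbers of nodes of the subtrees. At most $y$ of those with $i\ge2$ are heavy, and each of these satisfies $\EE e^{Y_i}\le6$ by induction. Thus $\EE\cosh X\le3\,\EE(6e)^y\le3e^{\eta/2}$.

For $x\ge0$ one has $\cosh((x-\eta)_+)\le e^{-\eta}\cosh x+\eta$. This is clear for $x\le\eta$, and for $x\ge\eta$ it follows from the identity $\cosh(x-\eta)=e^{-\eta}\cosh x+e^{-x}\sinh\eta$. Therefore $\EE\cosh Y(T_n)\le3e^{-\eta/2}+\eta\le3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}(a)}

By~\eqref{eq:fair}, we may assume that $L(f)$ exceeds a large constant. Let $\mu$ be the least cardinality of a rooted set $Q$ with $F_Q=F$. If $F=f$, then $\mu\ge L(f)$. Fix $m\ge L(f)$ and take
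\[
\eta=\frac1{1000\log m},\qquad M=\lceil C_0\eta^{-1/\beta}\rceil.
\]
As $m$ is large, we have $m\ge4M$.

Suppose that $F=f$ and $\mu=m$, and let $Q$ attain the minimum. The heavy nodes of $Q$ form a skeleton $K_0$ with $Q\subseteq K_0^+$, so $F_{K_0^+}=f$. Choose a minimal skeleton $K\subseteq K_0$ with $F_{K^+}=f$. By minimality, and since $f\ne\False$, it is irredundant for $f$. It also satisfies $|K|\le m\le|K^+|$, where the second inequality comes from the definition of $\mu$.

Condition on $T_n=t$, where $Y(t)\le m/(8M)$. By Lemmas~\ref{lem:key} and~\ref{lem:count}, such a skeleton exists with probability at most
\[
\sum_{m/M\le\ell\le m}\Big((2/\eta)^{4\eta}\,m^{12\eta}\,(7/8)^{1/2}\Big)^{\ell}\le\sum_{\ell\ge m/M}e^{-\ell/20}.
\]
Here we used that $m^{12\eta}=e^{0.012}$, that $(7/8)^{1/2}<e^{-0.066}$, and that $(2/\eta)^{4\eta}\to1$ as $m\to\infty$. Together with Lemma~\ref{lem:Y}, this yields
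\[
\PP(F=f,\ \mu=m)\le6e^{-m/(8M)}+21e^{-m/(20M)}\le C\exp\big(-cm/\log^{1/\beta}m\big).
\]
Summing over $m\ge L(f)$ completes the proof. \qed

\section{Sharper relations between complexity and probability}\label{sec:rel}

\subsection{Fixing variables: proof of Theorem~\ref{thm:all}(b)}

Consider the random labelling of a finite tree $t$. Fix the values of some of the variables, leaving a fraction $p$ of them unfixed. A leaf is {\bf free} if its variable is unfixed. Give the free leaves the value $*$ and the other leaves their Boolean value. Then evaluate the tree with $\land=\min$ and $\lor=\max$, for the order $0<*<1$.

The value $0$ is {\bf absorbing} for $\land$ and {\bf neutral} for $\lor$, and the reverse holds for $1$. A node is called absorbing or neutral if its value is so for the connective of its parent. Let $\Sigma$ be the set of free leaves all of whose ancestors have the value $*$. Eliminating constants shows that the restriction of $F$ has complexity at most $|\Sigma|$.

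\begin{lem}\label{lem:star}
Each node has the value $*$ with probability at most $p$, and has the values $0$ and $1$ with equal probabilities.
\end{lem}

\begin{proof}
The second assertion follows from the symmetry used for~\eqref{eq:fair}. The first is clear for leaves. If the $r$ children of a node have the value $*$ with probabilities $z_i\le p$, then the node has it with probability
\[
\prod_i\frac{1+z_i}2-\prod_i\frac{1-z_i}2\le\Big(\frac{1+p}2\Big)^r-\Big(\frac{1-p}2\Big)^r\le p,
\]
since $a^r-b^r\le(a-b)(a+b)^{r-1}$ for $a\ge b\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
Fix the variables as in the definition of $g$, so that $p\le1-\varepsilon$. Choose $\eta\le1/12$ such that $\rho:=(2/\eta)^{4\eta}(1-\varepsilon/2)^{1/2}<1$, and then $M$ as in Lemma~\ref{lem:Y}. By~\eqref{eq:fair}, we may assume that $m:=L(g)$ is large.

If $F=f$, then $|\Sigma|\ge m$. The heavy nodes of $\bar\Sigma$ then form a skeleton $K$ with $|K^+|\ge m$, and none of the nodes $u^*$, $u\in U(K)$, is absorbing. For a given $K$, the latter event has probability at most $(1-\varepsilon/2)^{|U(K)|}$ by Lemma~\ref{lem:star}. Lemmas~\ref{lem:count} and~\ref{lem:Y} give
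\[
P_k[T_n](f)\le6e^{-m/(8M)}+\sum_{\ell\ge m/M}\rho^\ell\le e^{-c_\varepsilon m}.\qedhere
\]
\end{proof}

\subsection{A bound for deterministic trees}

Let $\theta=\sqrt3/2$ and $R(t)=\sum_{v\in t}\theta^{|v|}$. We need two ways of forcing the value of a node $u$.

The {\bf cluster} of $u$ is empty if $u$ has the value $*$. Otherwise it is the set of leaves of $t_u$ joined to $u$ by a path of nodes that all have the same value. As long as these leaves keep their values, so does $u$.

The {\bf forcing set} of $u$ for $b\in\{0,1\}$ is the set of leaves reached by the following descent from $u$. At a node for whose connective $b$ is absorbing, move to one uniformly random child; at any other node, move to all children. This set does not depend on the literals. If all its leaves take the value $b$, so does $u$.

If $D_u$ is either of these sets, then
\begin{equation}\label{eq:D}
\EE|D_u|^2\le R(t_u)^2.
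\end{equation}
Indeed, a leaf at distance $j$ from $u$ belongs to $D_u$ with probability at most $(3/4)^j$. For the forcing set, each step towards this leaf is taken with probability at most $\frac12+\frac14$. For the cluster, condition on the value $b$ of the leaf. At each of the $j$ nodes above it, either $b$ must be absorbing, or all the other children must have the value $b$. These events are independent, and each has probability at most $\frac12+\frac14$. Minkowski's inequality now gives~\eqref{eq:D}.

For a non-empty set $S$ of leaves, let $\partial S$ be the set of nodes outside $\bar S$ whose parent is in $\bar S$. Let $\partial\emptyset$ consist of the root. Define
\[
\sigma_j(t)=\sum_{|S|=j}(3/4)^{|\partial S|},\qquad
\tau_j(t)=\sum_{|S|=j}(3/4)^{|\partial S|}\,\frac1{|\partial S|}\sum_{u\in\partial S}R(t_u)^2.
\]

\begin{prop}\label{prop:det}
Let $L=L(f)$ and $\gamma=\Ess(f)\le k/2$. For every finite tree $t$ with more than $L$ leaves,
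\[
P_k[t](f)\le\frac{\gamma+1}k\Big(\frac\gamma k\Big)^{L}\big(\sigma_{L+1}(t)+16\,\tau_L(t)\big).
\]
\end{prop}

\begin{proof}
Suppose first that $f$ is constant. Let $D$ be the forcing set of the root for the opposite constant. If $F=f$, two leaves of $D$ must carry the same variable. This has probability at most $\EE|D|^2/k\le R(t)^2/k$, which is enough.

Now let $L\ge1$. Fix all inessential variables to $0$, so that $p=\gamma/k\le1/2$. If $F=f$, then $|\Sigma|\ge L$. The event $S\subseteq\Sigma$ requires that the leaves of $S$ be free and that no node of $\partial S$ be absorbing. By Lemma~\ref{lem:star},
\begin{equation}\label{eq:more}
\PP(|\Sigma|\ge L+1)\le p^{L+1}\sigma_{L+1}(t).
\end{equation}

Next fix a set $S$ of $L$ leaves, and a node $w\in\partial S$. Such a node exists because $t$ has more than $L$ leaves. Condition on the connectives in $\bar S$. Let $\mathcal N$ be the event that all nodes $u\in\partial S\setminus\{w\}$ are neutral, and let $D_u$ be their clusters. Let $D_w$ be the forcing set of $w$ for the value that makes it absorbing, and let $D=\bigcup_{u\in\partial S}D_u$.

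Suppose that $F=f$ and $\Sigma=S$. Then the leaves of $S$ are free and $\mathcal N$ holds. We claim that, in addition, either $D_w$ contains a free leaf, or two non-free leaves of $D$ carry the same variable. If not, we can reassign the inessential variables so that $w$ is absorbing and the other nodes of $\partial S$ are neutral, whatever the values of the essential variables. The function computed is still $f$. But the parent of $w$ is now constant, and it has a descendant in $S$. So $f$ has a formula with fewer than $L$ literals, which is impossible.

Given the connectives, the choices defining $D_w$ and the values in $\{0,*,1\}$ of all leaves, the variables of the non-free leaves are independent and uniform among $k-\gamma\ge k/2$ possibilities. Also, $\mathcal N$ and $D_w$ do not depend on the literals in $t_w$. Therefore
\[
\PP(F=f,\ \Sigma=S)\le p^L\,\EE\Big[\one_{\mathcal N}\Big(p|D_w|+\frac{|D|^2}k\Big)\Big]\le p^L\,\frac{\gamma+1}k\,\EE\big[\one_{\mathcal N}|D|^2\big].
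\]
The subtrees rooted in $\partial S$ are independent, and each of their roots is neutral with probability at most $1/2$. The Cauchy--Schwarz inequality and~\eqref{eq:D} give
\[
\EE\big[\one_{\mathcal N}|D|^2\big]\le|\partial S|\,2^{2-|\partial S|}\sum_{u\in\partial S}R(t_u)^2.
\]
Since $x^22^{-x}\le4(3/4)^x$ for $x\ge0$, summing over $S$ and adding~\eqref{eq:more} proves the proposition.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:unif} and~\ref{thm:fixed}}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
We first show that
\begin{equation}\label{eq:kappa}
\kappa:=\sup_n\EE R(T_n)^2<\infty.
\end{equation}
Let $x_n=\max_{j\le n}\|R(T_j)\|_2$. We have $R(t)=1+\theta\sum_uR(t_u)$, where $u$ ranges over the children of the root, and $R(t_u)\le M$ if $u$ is light. Applying Minkowski's inequality, first conditionally on the numbers of nodes of the subtrees, we get
\[
x_n\le1+M\sup_j\|r^j\|_2+\theta\Big(1+\sup_j\big\|r^j\one_{\{\lambda_2^j\ge M\}}\big\|_2\Big)x_n.
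\]
By ({\tt A}), the coefficient of $x_n$ is less than $1$ when $M$ is large. This proves~\eqref{eq:kappa}. Applying the branching property at the nodes of $\partial S$, we deduce that $\EE\tau_j(T_n)\le\kappa\,\EE\sigma_j(T_n)$.

Set $\delta=1/(64\kappa)$, $z=\delta/(2\kappa)$ and $G(t)=\sum_{j\ge1}z^j\sigma_j(t)$. We prove by induction that $\EE G(T_n)\le\delta$. Group the sets $S$ according to their most recent common ancestor $v$. Each strict ancestor of $v$ has a child in $\partial S$, which gives a factor at most $(3/4)^{|v|}\le\theta^{|v|}$. If $v$ is a leaf, the remaining factor is $z$. If $v$ has $r$ children, then $S$ meets at least two of their subtrees. Given the numbers of nodes of these subtrees, the remaining sum has expectation at most
\[
\sum_{i\ge2}\binom ri(3/4)^{r-i}\delta^i\le\sum_{i\ge2}(4\delta)^i\le32\delta^2.
\]
Since $R\ge1$, we obtain $\EE G(T_n)\le(z+32\delta^2)\,\EE R(T_n)\le(z+32\delta^2)\kappa=\delta$.

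Thus $\EE\sigma_j(T_n)\le z^{-j}$ for all $j\ge0$. A tree with $n\ge2L(f)$ nodes has more than $L(f)$ leaves, and $\Ess(f)+1\le2^{L(f)}$. So Proposition~\ref{prop:det} gives the theorem when $\Ess(f)\le k/2$. Otherwise $L(f)>k/2$, and the claimed bound is at least $1$ as soon as $C\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Write $L=L(f)$ and $N_h=N_h(T)$, and let $t$ be any truncation of $T$. Let $S$ be a set of leaves of $t$ with greatest height $h$, where $h=0$ if $S$ is empty. At most $|S|-1$ nodes have two or more children in $\bar S$ when $S\neq\emptyset$, so in all cases $|\partial S|\ge h-|S|$. Moreover $R(t_u)\le\sum_i\theta^iN_{h+i}$ for $u\in\partial S$. There are at most $N_h^j$ such sets of cardinality $j$. Hence
\[
\sigma_{L+1}(t)+16\,\tau_L(t)\le17\,(4/3)^{L+1}\sum_{h,i,j\ge0}(3/4)^h\theta^{i+j}N_{h+i+j}^{L+2}.
\]
The right-hand side has finite expectation and does not depend on the truncation. Proposition~\ref{prop:det} and Theorem~\ref{thm:cont} give the upper bounds, both for $f$ and for the constants.

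For the lower bounds, note that almost surely every infinite subtree $T_u$ has infinitely many leaves, since otherwise $\EE N_h$ would grow exponentially. In particular, there are two fixed positions at which $T$ has leaves with positive probability. If all their ancestors are labelled $\land$ and they carry opposite literals, then $F=\False$. So $P_k[T](\False)=\Omega(1/k)$, and the same holds for $\True$ by symmetry.

Under the last hypothesis, make the infinite subtree of the root compute $\False$ in this way. Label the root by $\lor$, and label the other subtrees so that their disjunction is $f$. This has probability $\Omega(k^{-\ell-1})$.
\end{proof}

\subsection{Examples: proofs of Theorems~\ref{thm:ex} and~\ref{thm:iff}}

\subsubsection{Galton--Watson trees}

Conditioned Galton--Watson trees form a Markov branching family. They converge locally to an infinite spine whose nodes have $\hat\xi$ children, where $\PP(\hat\xi=r)=rp_r$, and whose other subtrees are independent unconditioned Galton--Watson trees.

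Suppose that $\xi$ has finite variance, and let $X_1,X_2,\dots$ be the numbers of nodes of independent unconditioned trees. The Otter--Dwass formula and the local limit theorem give $\PP(X_1+\dots+X_r=j)\le Crj^{-3/2}$, and $\PP(X_1=n)\ge cn^{-3/2}$ whenever this probability is positive. We refer to~\cite{Janson} for all these facts. They imply, for $r\ge2$ and every symmetric $\phi\ge0$, that
\begin{equation}\label{eq:GW}
\PP(r^n=r)\le Crp_r,\qquad
\EE\big[\phi(\lambda_2^n,\dots,\lambda_r^n)\one_{\{r^n=r\}}\big]\le Cr^{5/2}p_r\,\EE\phi(X_2,\dots,X_r).
\end{equation}
For the second bound, choose the position of a largest subtree in $r$ ways. Given the other subtrees, its number of nodes is prescribed and is at least $(n-1)/r$, an event of probability at most $C(r/n)^{3/2}$.

If $\EE\xi^3<\infty$, the first bound in~\eqref{eq:GW} shows that $((r^n)^2)$ is uniformly integrable. The second, applied to finitely many values of $r$, then shows that $(\lambda_2^n)$ is tight. So ({\tt A}) holds.

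We also have $\EE e^{3\min(X_1/M,1)}\le1+CM^{-1/2}$. If $\xi$ has an exponential moment, then for large $M$,
\[
\EE\exp\Big(3\sum_{i\ge2}\min(\lambda^n_i/M,1)\Big)-1\le C\sum_rr^{5/2}p_r\big((1+CM^{-1/2})^r-1\big)=O(M^{-1/2}).
\]
This is ({\tt B}$_{1/2}$).

\begin{proof}[Proof of Theorem~\ref{thm:ex} for Galton--Watson trees]
The upper bounds follow from Theorems~\ref{thm:all} and~\ref{thm:unif}. The lower bounds only require $p_2>0$. As above, $\PP_k(\True)=\PP_k(\False)\ge c/k$. For $L=L(f)\ge1$, take a binary formula for $f$ with $L$ leaves. With probability at least $c^L$, the root of the limit tree has two children and its finite subtree has the shape of this formula. The labels agree with those of the formula with probability $2^{1-L}(2k)^{-L}$. Independently, the root is labelled $\lor$ and the infinite subtree computes $\False$ with probability at least $c/k$. This gives the lower bound. For $x_1\land\dots\land x_\gamma$ there are $\gamma!\ge(\gamma/e)^\gamma$ suitable labellings of the same shape.
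\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The two conditions are sufficient, by Theorem~\ref{thm:unif} and the lower bound just proved.

Let $N$ be the number of leaves attached to the root of the limit tree. It is binomial with parameters $\hat\xi-1$ and $p_0$. If the root is labelled $\lor$ and two of these leaves carry opposite literals, then $F=\True$. By Fatou's lemma,
\[
\liminf_{k\to\infty}k\,\PP_k(\True)\ge\frac14\EE\binom N2=\frac{p_0^2}8\,\EE[\xi(\xi-1)(\xi-2)].
\]
So $\EE\xi^3<\infty$ is necessary.

Finally, suppose that $\EE\xi^3<\infty$ and $p_2=0$. If $F=x_1$ and the root of $T_n$ is labelled $\lor$, then its subtrees, of which there are at least three, all vanish on $\{x_1=0\}$. In each of them, the forcing set $D$ for the value $1$ must contain the variable $x_1$ or a repeated variable. By~\eqref{eq:D} and~\eqref{eq:kappa}, this has probability at most $\EE|D|^2/k\le\kappa/k$. These events are independent given the numbers of nodes of the subtrees. The case of $\land$ is dual. Hence $\PP_k(x_1)=O(k^{-3})$, and~\eqref{eq:Kozik} fails.
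\end{proof}

\subsubsection{The alpha model}

Ford's alpha trees~\cite{Ford} form a binary Markov branching family. The tree with $j$ leaves has $i$ of them in its left subtree with probability
\[
q_j(i)=\frac{\Gamma(i-\alpha)\Gamma(j-i-\alpha)}{\Gamma(j-\alpha)\Gamma(1-\alpha)}\binom ji\Big(\frac\alpha2+(1-2\alpha)\frac{i(j-i)}{j(j-1)}\Big).
\]
For $0<\alpha<1$, these trees converge locally to a spine carrying independent alpha trees of random sizes; see \cite[Sections~3.3.4 and~5.4.2]{BM}. The last factor above lies between $\alpha/2$ and $(1-\alpha)/2$, and $\Gamma(i-\alpha)/i!$ is of order $i^{-1-\alpha}$. Therefore
\begin{equation}\label{eq:alpha}
c\min(i,j-i)^{-1-\alpha}\le q_j(i)\le C\min(i,j-i)^{-1-\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ex} for alpha trees]
By~\eqref{eq:alpha}, $\sup_n\EE\min(\lambda_2^n/M,1)=O(M^{-\alpha})$. So ({\tt B}$_\alpha$) holds, and the upper bounds follow.

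The lower bounds are proved as for Galton--Watson trees, once we know that the finite subtree of the root of the limit has any given binary shape with $L$ leaves with probability at least $c^L$. By~\eqref{eq:alpha}, this probability is at least $c^L(L\Pi)^{-1-\alpha}$. Here $\Pi$ is the product, over the internal nodes of the shape, of the number of leaves of the smaller subtree. We have $\Pi\le2^{L-1}/L$ by induction: if the two subtrees of the root have $a\le b$ leaves, then
\[
\Pi\le a\cdot\frac{2^{a-1}}a\cdot\frac{2^{b-1}}b\le\frac{2^{a+b-1}}{a+b}.
\]
Thus $L\Pi\le2^L$, which completes the proof.
\end{proof}

\end{document}
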